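\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Indd}{I}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Noe}{Noe}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Lie}{Lie}
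\DeclareMathOperator{\ev}{ev}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\otimesh}{\mathbin{\widehat{\otimes}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\bp}{\bar{\pi}}
\newcommand{\be}{\bar{\varepsilon}}
\newcommand{\I}{\Ind_{P^-}^G}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\medskip}

\title[Deformation rings and the Jacquet functor]{Deformation rings and the Jacquet functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hauseux, Schmidt and Sorensen showed that a generic mod $p$ representation of a Levi subgroup of a $p$-adic reductive group has the same deformations, and the same Banach lifts, as its parabolic induction.
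We give an elementary proof of their theorem, which uses neither higher ordinary parts nor derived categories.
The inverse of induction is the Jacquet functor, and the only obstruction to a lift being induced is read off from the difference operator $f(x+1)-f(x)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a finite extension $F$ of $\Q_p$, and let $P=LN$ and $P^-=LN^-$ be opposite parabolic subgroups.
The classification of \cite{AHHV17} describes the irreducible admissible mod $p$ representations of $G$ by means of parabolic induction from supersingular representations.
On the other hand, deformations of mod $p$ representations are a basic tool in the $p$-adic Langlands correspondence for $\GL_2(\Q_p)$ (\cite{Col10}).
Hauseux, Schmidt and Sorensen (\cite{HSS18}) determined how parabolic induction interacts with deformation.
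The purpose of this paper is to give a short proof of their theorem, which we state in the following form.
Here $\OO$ is the ring of integers of a finite extension $E/\Q_p$, and $k$ is its residue field.

\begin{thm}\label{main}
Let $\bs$ be a smooth $k[L]$-module and $\bp \coloneqq \I\bs$.
When $F=\Q_p$, suppose that $\bs$ is admissible and that
\begin{enumerate}[(a)]
\item $\Ord_{L\cap s_\alpha Ps_\alpha}\bs=0$ for every $\alpha\in\Delta^1\setminus(\Delta_L\cup\Delta_L^{\perp})$,
\item $\Hom_L(\bs,\bs^\alpha\otimes(\be^{-1}\circ\alpha))=0$ for every $\alpha\in\Delta^1\cap\Delta_L^{\perp}$.
\end{enumerate}
Then:
\begin{enumerate}
\item The morphism $\I:\Def_{\bs}\to\Def_{\bp}$ of functors on $\Art(\OO)$, and more generally on $\Noe(\OO)$, is an isomorphism.
\item Each Banach lift of $\bp$ is the induction of a Banach lift of $\bs$, which is unique up to isomorphism.
\end{enumerate}
If moreover $\End_{k[L]}(\bs)=k$, then:
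\begin{enumerate}
\setcounter{enumi}{2}
\item Induction gives an isomorphism $R_{\bp^\vee}\iso R_{\bs^\vee}$ of universal deformation rings, which identifies $M_{\bp^\vee}$ with $\Indd_{P^-}^G(M_{\bs^\vee})$.
\item If $\Ext^1_L(\bs,\bs)$ is finite-dimensional, then $R_{\bp}\simeq R_{\bs}$ is Noetherian and $M_{\bp}\simeq\I M_{\bs}$ as $R_{\bp}[G]$-modules.
\end{enumerate}
\end{thm}

The notation is that of \cite{HSS18}; it is recalled in Subsection \ref{notation} and Section \ref{sec:pro}.
A supersingular $\bs$ always satisfies (a), and it satisfies (b) if $\bs^\alpha\otimes(\be^{-1}\circ\alpha)\not\simeq\bs$ for the roots in question (Remark \ref{rem:ss}).
So Theorem \ref{main} contains \cite[Thm.~1.1]{HSS18}, as well as the more general versions with hypotheses (a) and (b) given in the body of that paper.
For $F\neq\Q_p$ we do not need $\bs$ to be admissible.
The four parts are proved in Theorems \ref{thm:art} and \ref{thm:noe}, Corollary \ref{cor:ban}, Theorem \ref{thm:pro} and Corollary \ref{cor:noe}.

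\medskip

The proof in \cite{HSS18} inverts induction by means of its right adjoint, Emerton's functor $\Ord_P$ (\cite{Eme10a}).
It rests on the $\delta$-functor of higher ordinary parts (\cite{Eme10b}) and on Hauseux's computation of $\mathrm{H}^1\!\Ord_P(\I\bs)$ (\cite[Cor.~3.3.9]{Hau18a}), which is where the difficulty lies.
Heyer later obtained closely related results on extensions of induced representations, for arbitrary smooth representations over a field.
He constructs a left adjoint of derived parabolic induction (\cite{Hey23a}) and proves a geometrical lemma for it (\cite{Hey23b}).
The two derived theories are compared in \cite{HMS25}.

We use the Jacquet functor $\pi\mapsto\pi_{N^-}$ and do not derive it.
Let $J\subset\bp$ be the subspace of functions vanishing at $1$.
By Frobenius reciprocity, it is enough to split every extension of $J$ by $\bs$ over $P^-$, and this can be done one Bruhat cell at a time.
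Three observations then finish the proof.
\begin{itemize}
\item On a suitable open part of each cell, some $u\in N^-$ acts freely, and $u-1$ is then surjective on functions.
As $N^-$ is nilpotent, a splitting which commutes with this \emph{one element} $u$ commutes with all of $N^-$.
\item Such a splitting exists if the map $\partial_u:v\mapsto(u-1)\tilde v$ is zero, where $v$ is fixed by $u$ and $\tilde v$ lifts $v$.
If the $N^-$-orbits in the cell have dimension at least $2$ over $\Q_p$, then a second element commuting with $u$ forces $\partial_u=0$.
\item Orbits of dimension $1$ occur only for $F=\Q_p$ and simple reflections.
There $\partial_u$ is an explicit intertwining operator, which (a) and (b) rule out.
\end{itemize}

\begin{exmp}
Let $G=\GL_2(\Q_p)$ and $\bs=\bar\chi_1\otimes\bar\chi_2$.
Then $J$ is the space $\CC_c^\infty(\Q_p,k)$, on which $N^-\simeq\Q_p$ acts by translation, and $u$ is translation by $1$.
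The obstruction is the single scalar $\partial_u(\one_{\Z_p})$.
The action of the diagonal torus shows that it vanishes unless $\bar\chi_1\bar\chi_2^{-1}=\be^{-1}$.
\end{exmp}

Several ingredients have a history.
Combining Frobenius reciprocity with the Bruhat filtration is the method of Bernstein and Zelevinsky (\cite{BZ77}); it is carried out at the derived level in \cite{Hau18a} and \cite{Hey23b}.
For $\GL_2(\Q_p)$, extensions were studied by hand, through the Borel subgroup and the Jacquet functor, by Colmez (\cite[Ch.~VII]{Col10}).
The isomorphism $(\I\sigma)_{N^-}\simeq\sigma$, which we reprove on the way, is due to Vign\'eras (\cite[Thm.~5.3]{Vig16}).
Climbing from a subgroup to its normalizer is a classical way to prove vanishing theorems for nilpotent groups (compare \cite{Rob76}).
The induction on length and the passage to the limit follow \cite{HSS18} in outline.
What is new, to our knowledge, is the reduction to a single unipotent element, which replaces the cohomological computations for every $G$ and $P$.

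\medskip

Section \ref{sec:art} treats Artinian rings and contains the whole argument just described.
Sections \ref{sec:noe} and \ref{sec:pro} pass to Noetherian and profinite rings and are formal.
Besides standard structure theory and commutative algebra, we quote three results, each of which serves only to interpret the statement.
Emerton's formula for $\Ord$ spells out (a), a theorem of \cite{AHV19} shows that supersingular representations satisfy (a), and Schmidt's theorem (\cite{Sch13}) provides the universal rings in (3) and (4).

\subsection{Notation and conventions}\label{notation}

\subsubsection{Coefficients and lifts}

Let $\varpi$ be a uniformizer of $\OO$.
The character $\be:\Q_p^\times\to\F_p^\times\subset k^\times$ is given by $\be(p^na)=a\bmod p$ for $a\in\Z_p^\times$.
We denote by $\Art(\OO)\subset\Noe(\OO)\subset\Pro(\OO)$ the categories of Artinian, complete Noetherian and profinite local $\OO$-algebras with residue field $k$.

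A \emph{lift} of a smooth $k[G]$-module $\bp$ over $A\in\Noe(\OO)$ is an $\m_A$-adically complete and separated $A[G]$-module $\pi$, together with an isomorphism $\pi/\m_A\pi\iso\bp$, such that each $\pi/\m_A^n\pi$ is smooth and free over $A/\m_A^n$.
Morphisms of lifts are required to induce the identity of $\bp$.
The set $\Def_{\bp}(A)$ of isomorphism classes of lifts is a functor of $A$ by completed base change.
The same definitions apply to $L$.

\subsubsection{Groups}\label{groups}

We identify algebraic $F$-groups with their $F$-points.
Choose a maximal split torus $S\subset L$ and a minimal parabolic subgroup of $G$ between $S$ and $P$.
Let $\Delta_L\subset\Delta$ be the simple roots and $W_L\subset W$ the Weyl groups of $L$ and $G$.
Let $\Delta^1$ be the set of $\alpha\in\Delta$ whose root group (including $2\alpha$) has dimension $1$ over $F$, and $\Delta_L^\perp$ the set of $\alpha\in\Delta$ orthogonal to $\Delta_L$.
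Fix a cocharacter $\lambda$ of $S$ which pairs to zero with $\Delta_L$ and positively with $\Delta\setminus\Delta_L$.
Thus $L$ is the centralizer of $\lambda$, and $\lambda(p)$ contracts $N$.

For $w\in W$, choose a representative $n_w\in G$ and put
\begin{gather*}
Q_w\coloneqq L\cap w^{-1}Pw,\qquad Q_w^-\coloneqq L\cap w^{-1}P^-w,\qquad L_w\coloneqq L\cap w^{-1}Lw,\\
N_w\coloneqq L\cap w^{-1}Nw,\qquad U_w\coloneqq N^-\cap w^{-1}Nw,\qquad H_w\coloneqq N_w\ltimes U_w.
\end{gather*}
Decomposing under the cocharacter $w^{-1}\lambda$ (\cite[\S2.1]{CGP15}) shows that $Q_w=L_w\ltimes N_w$ and $Q_w^-$ are opposite parabolic subgroups of $L$, and that
\begin{equation}\label{decomp}
P^-\cap w^{-1}P^-w=Q_w^-\ltimes(N^-\cap w^{-1}P^-w),\qquad N^-=(N^-\cap w^{-1}P^-w)\,U_w.
\end{equation}

Suppose that $w\neq1$ has minimal length in $W_LwW_L$.
Then $w$ and $w^{-1}$ preserve the signs of the roots of $L$.
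Hence $\Lie U_w$ is the sum of the root spaces of all roots $\beta$ with $\beta<0<w\beta$, and $\ell(w)$ of these are indivisible.
It follows that $U_w\neq1$, and that
\begin{equation}\label{dim}
\dim_{\Q_p}U_w\geq2\quad\text{unless $F=\Q_p$ and $w=s_\alpha$ with $\alpha\in\Delta^1\setminus\Delta_L$.}
\end{equation}

In the exceptional case we write $n_\alpha,Q_\alpha,L_\alpha,N_\alpha$ for $n_w,Q_w,L_w,N_w$.
Then $U_w=\{u(x):x\in\Q_p\}$ is the root group of $-\alpha$.
It is normalized by $Q_\alpha$, so
\[
q\,u(x)\,q^{-1}=u(\alpha(q)^{-1}x)\qquad(q\in Q_\alpha)
\]
for an algebraic character of $Q_\alpha$ which extends $\alpha$ and is trivial on $N_\alpha$.
For an $L$-module $\bs$, let $\bs^\alpha$ be the same space with $l\in L_\alpha$ acting through $n_\alpha ln_\alpha^{-1}$.
If $\alpha\in\Delta_L^\perp$, then $Q_\alpha=L_\alpha=L$ and $N_\alpha=1$; otherwise $Q_\alpha$ is a proper subgroup of $L$.

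\section{Jacquet modules and deformations over Artinian rings}\label{sec:art}

\subsection{Smooth induction}\label{smooth}

For a smooth $\OO[L]$-module $\sigma$, inflated to $P^-$, let $\I\sigma$ be the module of locally constant functions $f:G\to\sigma$ with $f(bg)=bf(g)$ for $b\in P^-$.
The group $G$ acts by right translation.
Put $X\coloneqq P^-\backslash G$.
A continuous section of $G\to X$ identifies $\I\sigma$ with $\CC^\infty(X,\Z)\otimes\sigma$, and $\CC^\infty(X,\Z)$ is a non-zero free abelian group (\cite[\S2.3]{AHV19}).
So, if we forget the group actions, $\I\sigma$ is functorially a non-empty direct sum of copies of $\sigma$.
Therefore $\I$ is exact and commutes with base change.
Moreover, for $A\in\Art(\OO)$, a smooth $A[L]$-module $\sigma$ is free over $A$ if and only if $\I\sigma$ is, since projective $A$-modules are free.

Evaluation at $1$ gives an exact sequence of $\OO[P^-]$-modules
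\[
0\to J(\sigma)\to\I\sigma\xrightarrow{\ev}\sigma\to0,
\]
and $J$ is an exact functor.
For smooth $\pi$, Frobenius reciprocity reads
\[
\Hom_G(\pi,\I\sigma)=\Hom_{P^-}(\pi,\sigma)=\Hom_L(\pi_{N^-},\sigma),
\]
where $\pi_{N^-}$ is the module of $N^-$-coinvariants.

\subsection{Difference operators}

Let $0\to\Sigma\to\EE\to V\to0$ be an exact sequence of $\OO[N^-]$-modules such that $N^-$ acts trivially on $\Sigma$.
For $u\in N^-$, define
\[
\partial_u:V^u\to\Sigma,\qquad v\mapsto(u-1)\tilde v,
\]
where $\tilde v\in\EE$ is any preimage of $v$.
If $u'\in N^-$ commutes with $u$, then
\begin{equation}\label{inv}
\partial_u(u'v)=u'\partial_u(v)=\partial_u(v).
\end{equation}

\begin{lem}\label{lem:nil}
Suppose that some $u\in N^-$ satisfies $(u-1)V=V$ and $\partial_u=0$.
Then the sequence splits over $N^-$.
\end{lem}

\begin{proof}
The first hypothesis gives $\EE=\Sigma+(u-1)\EE$, and the second gives $\Sigma\cap(u-1)\EE=0$.
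Hence there is exactly one retraction $r:\EE\to\Sigma$ with $r\circ u=r$.
The subgroup $\Gamma\coloneqq\{n\in N^-:r\circ n=r\}$ contains $u$.
If $n\in N^-$ normalizes $\Gamma$, then $r\circ n$ is a retraction and
\[
r\circ n\circ u=r\circ(nun^{-1})\circ n=r\circ n,
\]
so $n\in\Gamma$ by uniqueness.
A proper subgroup of a nilpotent group is strictly smaller than its normalizer.
Thus $\Gamma=N^-$.
\end{proof}

\begin{lem}\label{lem:diff}
Let $H$ be a unipotent $F$-group, $U\subset H$ an algebraic subgroup and $D$ an $\F_p$-vector space.
Let $H$ act on $V\coloneqq\CC_c^\infty(H,D)$ by right translation.
\begin{enumerate}
\item If $u\in U$ and $u\neq1$, then $(u-1)V=V$.
\item If $\dim_{\Q_p}U\geq2$, there are commuting elements $u\neq1$ and $u'$ of $U$ with $(u'-1)V^u=V^u$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $\F_p$-vector space $D'$, translation by $1$ minus the identity is surjective on $\CC^\infty(\Z_p,D')$.
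Indeed, if $f$ has period $p^n$, then the function $g(x)\coloneqq\sum_{0\leq i<x}f(i)$ of an integer $x\geq0$ has period $p^{n+1}$.
So $g$ extends to $\Z_p$, and $g(x+1)-g(x)=f(x)$.

For a compact subgroup $C\subset H$, a continuous section of $H\to H/C$ gives a $C$-equivariant isomorphism $V\simeq\CC^\infty(C,D')$ with $D'=\CC_c^\infty(H/C,D)$.
For (1), take $C=\exp(\Z_p\log u)\simeq\Z_p$.
For (2), choose $Y,Y'\in\Lie U$ linearly independent over $\Q_p$, with $Y$ central in $\Lie U$.
Take $u=\exp Y$, $u'=\exp Y'$ and $C=\exp(\Z_pY+\Z_pY')\simeq\Z_p^2$.
Then $V^u\simeq\CC^\infty(\Z_p,D')$, and $u'$ acts on it as translation by $1$.
\end{proof}

\subsection{Generic representations}

Suppose that $F=\Q_p$ and $\alpha\in\Delta^1\setminus\Delta_L$.
For a smooth $k[L_\alpha]$-module $\tau$, we let $Q_\alpha$ act on $\CC_c^\infty(N_\alpha,\tau)$ by
\[
(n\varphi)(y)=\varphi(yn),\qquad(l\varphi)(y)=l\cdot\varphi(l^{-1}yl)\qquad(n\in N_\alpha,\ l\in L_\alpha).
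\]
The following condition is the one that the proof produces.

\begin{defn}\label{def:gen}
A smooth $k[L]$-module $\bs$ is \emph{generic} if $F\neq\Q_p$, or if $F=\Q_p$ and
\[
\Hom_{Q_\alpha}\bigl(\CC_c^\infty(N_\alpha,\bs^\alpha\otimes(\be^{-1}\circ\alpha)),\bs\bigr)=0\qquad\text{for all }\alpha\in\Delta^1\setminus\Delta_L.
\]
\end{defn}

To compare it with (a), we recall what the vanishing of ordinary parts means.
Let $Q$ be a parabolic subgroup of $L$, and let $z$ be a central element of a Levi factor of $Q$ which strictly contracts a compact open subgroup $N_0$ of the unipotent radical.
Let $h$ be the operator $\sum_{n\in N_0/zN_0z^{-1}}nz$ on $\bs^{N_0}$.
If $\bs$ is admissible, then $\Ord_Q\bs\simeq k[h^{\pm1}]\otimes_{k[h]}\bs^{N_0}$ (\cite[Lem.~3.2.1, Thm.~3.4.7]{Eme10b}; see also \cite[\S2.2]{Hau18b}).
So $\Ord_Q\bs=0$ if and only if $h$ is locally nilpotent.

\begin{lem}\label{lem:gen}
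Under the hypotheses of Theorem \ref{main}, $\bs$ is generic.
\end{lem}

\begin{proof}
Let $F=\Q_p$ and $\alpha\in\Delta^1\setminus\Delta_L$, and put $\tau\coloneqq\bs^\alpha\otimes(\be^{-1}\circ\alpha)$.

If $\alpha\in\Delta_L^\perp$, we must show that $\Hom_L(\tau,\bs)=0$.
Conjugation by $n_\alpha$ inverts the character $\alpha$ of $L$, since an algebraic character of $L$ is determined by its restriction to $S$.
Also $n_\alpha^2\in L$.
So conjugating by $n_\alpha$ and twisting by $\be^{-1}\circ\alpha$ exchanges $\tau$ and $\bs$.
Hence $\Hom_L(\tau,\bs)\simeq\Hom_L(\bs,\tau)$, which is zero by (b).

If $\alpha\notin\Delta_L^\perp$, let $\delta:\CC_c^\infty(N_\alpha,\tau)\to\bs$ be $Q_\alpha$-equivariant.
The element $z\coloneqq n_\alpha^{-1}\lambda(p)n_\alpha$ is central in $L_\alpha$ and strictly contracts some compact open subgroup $N_0\subset N_\alpha$.
Define $\theta:\tau\to\bs^{N_0}$ by $\theta(v)\coloneqq\delta(\one_{N_0}\otimes v)$.
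Cutting $N_0$ into cosets of $zN_0z^{-1}$ gives $h\theta(v)=\theta(zv)$.
Now $z$ acts on $\tau$ as the central element $\lambda(p)$ of $L$ acts on $\bs$.
As $\bs$ is admissible, $\tau$ is a union of finite-dimensional subspaces $\tau_0$ with $z\tau_0=\tau_0$.
On $\theta(\tau_0)$ the operator $h$ is surjective, and it is nilpotent by (a).
So $\theta=0$.
The functions $\one_{N_0}\otimes v$ generate $\CC_c^\infty(N_\alpha,\tau)$ under $z$ and $N_\alpha$, whence $\delta=0$.
\end{proof}

\begin{rem}\label{rem:ss}
A supersingular representation is admissible and absolutely irreducible, and it is supercuspidal over $\overline{\F}_p$ (\cite{AHHV17}).
Its ordinary parts with respect to proper parabolic subgroups therefore vanish (\cite[Thm.~1.1, Cor.~4.13]{AHV19}); note that local nilpotence of $h$ can be tested over $\overline{\F}_p$.
Thus (a) holds.
By irreducibility, (b) means that $\bs^\alpha\otimes(\be^{-1}\circ\alpha)\not\simeq\bs$.
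\end{rem}

\subsection{Splitting over \texorpdfstring{$P^-$}{the opposite parabolic}}

We come to the heart of the proof.
The $\Ext$ group below is taken in the category of all $\OO[P^-]$-modules, so extensions need not be smooth or killed by $\varpi$.

\begin{prop}\label{prop:key}
Let $\bs$ be a smooth $k[L]$-module.
\begin{enumerate}
\item $J(\bs)_{N^-}=0$.
\item If $\bs$ is generic, then $\Ext^1_{\OO[P^-]}(J(\bs),\bs)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue in five steps.

\step{1}{Reduction to one Bruhat cell.}

The orbits of $P^-$ on $X$ are the locally closed sets $X_w\coloneqq P^-\backslash P^-n_wP^-$, where $w$ runs over the representatives of minimal length of $W_L\backslash W/W_L$.
The orbit $X_1$ is a point, and $J(\bs)$ consists of the functions supported away from it.
Order the other orbits so that the union of each initial segment is open, and filter $J(\bs)$ by support.
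This gives a finite $P^-$-stable filtration with one graded piece for each $w\neq1$.
The piece is the space $V$ of locally constant, left $P^-$-equivariant functions $P^-n_wP^-\to\bs$ with compact support in $X_w$.
It suffices to prove (1) and (2) with $V$ in place of $J(\bs)$.
We fix $w$ from now on.

\step{2}{There is an $N^-$-submodule $V^\circ\subset V$, isomorphic to $\CC_c^\infty(H_w,\bs)$ as an $H_w$-module, such that $V$ is a finite direct sum of $N^-$-submodules $V_i\subset l_iV^\circ$ with $l_i\in L$.}

Let $x_w\in X_w$ be the image of $n_w$.
Its stabilizer in $P^-$ is $P^-\cap w^{-1}P^-w$.
By \eqref{decomp} there is a continuous $L$-equivariant map
\[
\rho:X_w\to Q_w^-\backslash L,\qquad x_wnl\mapsto Q_w^-l\qquad(n\in N^-,\ l\in L),
\]
whose fibres are the $N^-$-orbits.
Let $\Omega\coloneqq Q_w^-\backslash Q_w^-N_w$ be the open cell, and let $V^\circ\subset V$ consist of the functions supported in $\rho^{-1}(\Omega)$.
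By \eqref{decomp} again, $\rho^{-1}(\Omega)=x_wN^-N_w=x_wH_w$.
The map $y\mapsto x_wy$ is an open embedding of $w^{-1}Nw$ in $X$, so it restricts to a homeomorphism $H_w\to\rho^{-1}(\Omega)$.
Hence $f\mapsto(y\mapsto f(n_wy))$ identifies $V^\circ$ with $\CC_c^\infty(H_w,\bs)$.

The profinite space $Q_w^-\backslash L$ is covered by translates of $\Omega$.
So it is a finite disjoint union of compact open sets $\Omega_i\subset\Omega l_i^{-1}$.
Let $V_i$ consist of the functions supported in $\rho^{-1}(\Omega_i)$.

\step{3}{Proof of (1), and reduction of (2) to the vanishing of one $\partial_u$.}

Let $u\in U_w$ with $u\neq1$.
Lemma \ref{lem:diff} gives $(u-1)V^\circ=V^\circ$, so $(V^\circ)_{N^-}=0$.
Since $V=\sum_il_iV^\circ$, we get $V_{N^-}=0$.
This proves (1).

Now let $0\to\bs\to\EE\to V\to0$ be an extension of $\OO[P^-]$-modules.
Suppose that $\partial_u$ vanishes on $(V^\circ)^u$ for some such $u$.
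Lemma \ref{lem:nil}, applied to the preimage of $V^\circ$, gives an $N^-$-equivariant section $t:V^\circ\to\EE$.
The restrictions of $l_itl_i^{-1}$ to the $V_i$ add up to an $N^-$-equivariant section $V\to\EE$.
This section is unique, because $\Hom_{N^-}(V,\bs)=0$ by (1).
As $P^-$ normalizes $N^-$, it is therefore $P^-$-equivariant.
It remains to find $u$.

\step{4}{The case $\dim_{\Q_p}U_w\geq2$.}

Take $u$ and $u'$ as in part (2) of Lemma \ref{lem:diff}.
By \eqref{inv}, $\partial_u$ vanishes on $(u'-1)(V^\circ)^u=(V^\circ)^u$.

\step{5}{The case $\dim_{\Q_p}U_w=1$.}

By \eqref{dim}, we have $F=\Q_p$ and $w=s_\alpha$ with $\alpha\in\Delta^1\setminus\Delta_L$.
Then $H_w=N_\alpha\times U_w$, and so
\[
V^\circ=\CC_c^\infty(N_\alpha,\bs^\alpha)\otimes_k\CC_c^\infty(\Q_p,k),
\]
with $u(x)$ translating the second factor by $x$.
For $l\in L_\alpha$ and $y\in H_w$ we have $f(n_\alpha yl)=(n_\alpha ln_\alpha^{-1})f(n_\alpha l^{-1}yl)$.
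It follows that
\begin{equation}\label{action}
q(\varphi\otimes\one_{x\Z_p})=q\varphi\otimes\one_{\alpha(q)^{-1}x\Z_p}\qquad(q\in Q_\alpha,\ x\in\Q_p^\times).
\end{equation}
For $x\in\Q_p^\times$, put $\delta_x(\varphi)\coloneqq\partial_{u(x)}(\varphi\otimes\one_{x\Z_p})\in\bs$.
We claim that $\delta_x=\be(x)\delta_1$.

First let $e\in\EE$ lift $\varphi\otimes\one_{x\Z_p}$.
The map $a\mapsto(u(ax)-1)e$ from $\Z_p$ to $\bs$ is additive, so it factors through $\F_p$.
Thus $\delta_{ax}=\be(a)\delta_x$ for $a\in\Z_p^\times$.
Next let $e'\in\EE$ lift $\varphi\otimes\one_{px\Z_p}$.
Then $\sum_{i=0}^{p-1}u(x)^ie'$ lifts $\varphi\otimes\one_{x\Z_p}$, and so
\[
\delta_x(\varphi)=(u(x)-1)\sum_{i=0}^{p-1}u(x)^ie'=(u(px)-1)e'=\delta_{px}(\varphi).
\]
This proves the claim.

Since $qu(1)q^{-1}=u(\alpha(q)^{-1})$, formula \eqref{action} now gives
\[
q\,\delta_1(\varphi)=\delta_{\alpha(q)^{-1}}(q\varphi)=\be(\alpha(q))^{-1}\delta_1(q\varphi)\qquad(q\in Q_\alpha).
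\]
So $\delta_1$ is a $Q_\alpha$-equivariant map $\CC_c^\infty(N_\alpha,\bs^\alpha\otimes(\be^{-1}\circ\alpha))\to\bs$.
It is zero because $\bs$ is generic.
Finally, $(V^\circ)^{u(1)}$ is spanned by the $U_w$-translates of the functions $\varphi\otimes\one_{\Z_p}$.
By \eqref{inv}, $\partial_{u(1)}$ vanishes on it.
\end{proof}

\begin{cor}\label{cor:ff}
If $\sigma$ is a smooth $\OO[L]$-module killed by a power of $\varpi$, then $\ev$ induces an isomorphism $(\I\sigma)_{N^-}\iso\sigma$.
In particular, $\I$ is fully faithful on smooth $A[L]$-modules for every $A\in\Art(\OO)$.
\end{cor}

\begin{proof}
Filter $\sigma$ by the $\varpi^i\sigma$.
Since $J$ is exact and coinvariants are right exact, part (1) of Proposition \ref{prop:key} gives $J(\sigma)_{N^-}=0$.
The last assertion follows from Frobenius reciprocity.
\end{proof}

\subsection{Lifts of induced representations}

For the rest of the paper, $\bs$ is a generic smooth $k[L]$-module and $\bp\coloneqq\I\bs$.
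By Lemma \ref{lem:gen}, this covers the situation of Theorem \ref{main}.
We say that an $\OO[G]$-module is \emph{built from} $\bp$ if it has a finite filtration whose graded pieces are isomorphic to $\bp$, and similarly for $\bs$.

\begin{prop}\label{prop:built}
Every smooth $\OO[G]$-module $\pi$ built from $\bp$ is isomorphic to $\I\sigma$ for some smooth $\OO[L]$-module $\sigma$ built from $\bs$.
\end{prop}

\begin{proof}
By induction on the length of the filtration, we may assume given an exact sequence $0\to\I\sigma'\to\pi\to\bp\to0$ with $\sigma'$ built from $\bs$.
Dividing by $J(\sigma')$ gives an exact sequence of smooth $\OO[P^-]$-modules
\[
0\to\sigma'\to\pi/J(\sigma')\to\bp\to0.
\]
Part (2) of Proposition \ref{prop:key} and the filtration of $\sigma'$ give $\Ext^1_{\OO[P^-]}(J(\bs),\sigma')=0$.
So $J(\bs)\subset\bp$ lifts isomorphically to a $P^-$-submodule of $\pi/J(\sigma')$.
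The quotient $\sigma$ by this submodule is an extension of $\bs$ by $\sigma'$.

The map $n\mapsto n-1$ is a homomorphism from $N^-$ to $\Hom_\OO(\bs,\sigma')$.
The target is killed by $p$, and every element of $N^-$ is a $p$-th power.
Hence $N^-$ acts trivially on $\sigma$.

The projection $\pi\to\sigma$ induces $\ev$ on both $\I\sigma'$ and $\bp$.
So the map $\pi\to\I\sigma$ given by Frobenius reciprocity induces the identity on both.
By the five lemma it is an isomorphism.
\end{proof}

\begin{thm}\label{thm:art}
For $A\in\Art(\OO)$, the functor $\I$ is an equivalence from lifts of $\bs$ over $A$ to lifts of $\bp$ over $A$, with quasi-inverse $\pi\mapsto\pi_{N^-}$.
Consequently $\I:\Def_{\bs}\to\Def_{\bp}$ is an isomorphism of functors on $\Art(\OO)$.
\end{thm}

\begin{proof}
By Subsection \ref{smooth}, $\I$ sends lifts to lifts and commutes with base change.
It is fully faithful by Corollary \ref{cor:ff}.

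Let $\pi$ be a lift of $\bp$ over $A$.
Since $\pi$ is free, a composition series of $A$ shows that $\pi$ is built from $\bp$.
By Proposition \ref{prop:built} and Corollary \ref{cor:ff}, the canonical map
\[
\eta:\pi\to\I(\pi_{N^-})
\]
is therefore bijective.
It is also $A$-linear, so $\pi_{N^-}$ is free over $A$ by Subsection \ref{smooth}.
Coinvariants commute with base change, which gives $\pi_{N^-}\otimes_Ak\simeq\bp_{N^-}\simeq\bs$.
Thus $\pi_{N^-}$ is a lift of $\bs$, and $\eta$ is an isomorphism of lifts by naturality.
\end{proof}

\section{Jacquet modules and deformations over Noetherian rings}\label{sec:noe}

\subsection{Continuous induction}

Let $A\in\Noe(\OO)$ and $\m\coloneqq\m_A$.
We use one fact from commutative algebra (\cite[Tag 09B8]{Stacks}).
If $(D_n)$ is an inverse system of $A$-modules with $D_n=D_{n+1}/\m^nD_{n+1}$ for all $n$, then $D\coloneqq\varprojlim_nD_n$ satisfies $D/\m^nD=D_n$.
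Consequently, a lift $\pi$ over $A$ is the same thing as a compatible system of lifts $\pi_n=\pi/\m^n\pi$ over the rings $A/\m^n$.

For a lift $\sigma$ of $\bs$ over $A$, the module $\I\sigma$ is defined using $\m$-adically continuous functions.
In other words, $\I\sigma=\varprojlim_n\I\sigma_n$.
The system $(\I\sigma_n)$ is compatible by Subsection \ref{smooth}.
So $\I\sigma$ is a lift of $\bp$, and its reduction modulo $\m^n$ is $\I\sigma_n$.
Compatibility with completed base change follows level by level.

\begin{thm}\label{thm:noe}
For $A\in\Noe(\OO)$, the functor $\I$ is an equivalence from lifts of $\bs$ over $A$ to lifts of $\bp$ over $A$.
Consequently $\I:\Def_{\bs}\to\Def_{\bp}$ is an isomorphism of functors on $\Noe(\OO)$.
\end{thm}

\begin{proof}
For two lifts $\sigma$ and $\sigma'$, applying Corollary \ref{cor:ff} modulo each $\m^n$ gives
\begin{equation}\label{ffcont}
\Hom_{A[L]}(\sigma,\sigma')\iso\Hom_{A[G]}(\I\sigma,\I\sigma').
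\end{equation}
If $\pi$ is a lift of $\bp$, the modules $(\pi_n)_{N^-}$ form a compatible system of lifts of $\bs$ by Theorem \ref{thm:art}.
Let $\sigma$ be its limit.
The canonical isomorphisms $\pi_n\iso\I((\pi_n)_{N^-})$ are compatible, and their limit is an isomorphism of lifts $\pi\iso\I\sigma$.
\end{proof}

\subsection{Banach lifts}

A \emph{Banach lift} of $\bp$ is a continuous representation of $G$ on an $E$-Banach space $\Pi$, with a $G$-invariant norm taking values in $|E|$, whose unit ball $\Pi^\circ$ satisfies $\Pi^\circ/\varpi\Pi^\circ\simeq\bp$.
The constructions $\Pi\mapsto\Pi^\circ$ and $\pi\mapsto\pi[1/p]$ identify Banach lifts with lifts over $\OO$.
Since $X$ is compact, the continuous induction of a Banach lift $\sigma[1/p]$ of $\bs$ is $(\I\sigma)[1/p]$, and its unit ball for the supremum norm is $\I\sigma$.

\begin{cor}\label{cor:ban}
Each Banach lift of $\bp$ is the induction of a Banach lift of $\bs$, which is unique up to isomorphism.
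\end{cor}

\begin{proof}
This is Theorem \ref{thm:noe} for $A=\OO$.
Uniqueness also holds if isomorphisms are not required to be isometries.
Indeed, continuous linear maps are bounded, so \eqref{ffcont} with $p$ inverted says that induction is fully faithful for continuous equivariant maps.
\end{proof}

\section{Deformations over profinite rings}\label{sec:pro}

\subsection{Duality}

Let $A\in\Pro(\OO)$.
A \emph{profinite augmented representation} of $G$ over $A$ is a profinite $A$-module $M$ on which $G$ acts by continuous $A$-linear maps, in such a way that the action of each compact open subgroup $K$ extends to a continuous action of $A[[K]]$.
The dual $\bp^\vee\coloneqq\Hom_k(\bp,k)$ is an example over $k$.
A lift of $\bp^\vee$ over $A$ is such an $M$, isomorphic to some $A^I$ as a topological module, together with an isomorphism $M\otimesh_Ak\iso\bp^\vee$.
The isomorphism classes of lifts form a functor $\Def_{\bp^\vee}$ on $\Pro(\OO)$.
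We define $\Def_{\bs^\vee}$ in the same way.

\begin{lem}\label{lem:dual}
For $A\in\Art(\OO)$, the functors $\pi\mapsto\pi^\vee\coloneqq\Hom_A(\pi,A)$ and $M\mapsto M^\vee\coloneqq\Hom_A^{\cont}(M,A)$ are quasi-inverse anti-equivalences between smooth $A[G]$-modules free over $A$ and topologically free profinite augmented representations.
They commute with base change.
Hence $\Def_{\bp}\simeq\Def_{\bp^\vee}$ on $\Art(\OO)$, and likewise for $\bs$.
\end{lem}

\begin{proof}
The ring $A$ is finite, and a continuous linear form on $A^I$ depends on finitely many coordinates.
So the two functors exchange $A^{(I)}$ and $A^I$, are quasi-inverse on the underlying modules, and commute with base change.
If $\pi$ is smooth, it is the union of its finite $K$-stable submodules $\pi_0$, and $A[[K]]$ acts continuously on $\pi^\vee=\varprojlim\pi_0^\vee$.
Conversely, let $\xi\in M^\vee$.
The function $(g,m)\mapsto\xi(gm)$ is locally constant on the compact space $K\times M$, so $\xi$ is fixed by an open subgroup of $K$.
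For the last assertion, note that a morphism of lifts over $A$ is always an isomorphism.
\end{proof}

\subsection{Universal deformations}

Assume from now on that $\End_{k[L]}(\bs)=k$.
Then $\End_{k[G]}(\bp)=k$ by Corollary \ref{cor:ff}, and the continuous endomorphisms of $\bs^\vee$ and $\bp^\vee$ are scalar by Lemma \ref{lem:dual}.
So the following theorem applies to both.

\begin{thm}[{Schmidt, \cite[Thm.~3.8, Cor.~3.9]{Sch13}}]\label{thm:sch}
Let $\bar M$ be a profinite augmented representation over $k$ whose continuous endomorphisms are scalar.
Then $\Def_{\bar M}$ is represented by a ring $R_{\bar M}\in\Pro(\OO)$.
This ring is Noetherian if and only if the tangent space $\Def_{\bar M}(k[\epsilon]/(\epsilon^2))$ is finite-dimensional.
\end{thm}

Let $M_{\bs^\vee}$ and $M_{\bp^\vee}$ be the universal deformations.
Representability gives $\Def_{\bp^\vee}(A)=\varprojlim_\af\Def_{\bp^\vee}(A/\af)$, where $\af$ runs over the open ideals of $A$, and the same holds for $\bs^\vee$.
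As in \cite{HSS18}, we can therefore define a morphism of functors on $\Pro(\OO)$
\[
\Indd_{P^-}^G:\Def_{\bs^\vee}\to\Def_{\bp^\vee}
\]
by requiring that it be $M\mapsto(\I M^\vee)^\vee$ on $\Art(\OO)$.

\begin{thm}\label{thm:pro}
The morphism $\Indd_{P^-}^G$ is an isomorphism.
The homomorphism $R_{\bp^\vee}\to R_{\bs^\vee}$ which classifies $\Indd_{P^-}^G(M_{\bs^\vee})$ is an isomorphism, and it identifies $M_{\bp^\vee}$ with $\Indd_{P^-}^G(M_{\bs^\vee})$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:art} and Lemma \ref{lem:dual}, $\Indd_{P^-}^G$ is bijective over each $A/\af$, hence over $A$.
The rest is Yoneda's lemma.
\end{proof}

We put $R_{\bp}\coloneqq R_{\bp^\vee}$ and $R_{\bs}\coloneqq R_{\bs^\vee}$; by Lemma \ref{lem:dual} these rings pro-represent $\Def_{\bp}$ and $\Def_{\bs}$.
We identify them and write $R$ for both.
When $R$ is Noetherian, we put $M_{\bp}\coloneqq\Hom_R^{\cont}(M_{\bp^\vee},R)$ and $M_{\bs}\coloneqq\Hom_R^{\cont}(M_{\bs^\vee},R)$.

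\begin{cor}\label{cor:noe}
If $\Ext^1_L(\bs,\bs)$ is finite-dimensional, then $R$ is Noetherian and $M_{\bp}\simeq\I M_{\bs}$ as $R[G]$-modules.
\end{cor}

\begin{proof}
A lift of $\bs$ over $k[\epsilon]/(\epsilon^2)$ is the same as a smooth $k$-linear extension of $\bs$ by itself.
So $R$ is Noetherian by Lemma \ref{lem:dual} and Theorem \ref{thm:sch}.
The powers $\m^n$ of its maximal ideal are then closed of finite index, and they define its topology.
Hence $M_{\bp}$ is the limit of the compatible system of lifts $\pi_n\coloneqq(M_{\bp^\vee}\otimesh_RR/\m^n)^\vee$.
Likewise $M_{\bs}=\varprojlim_n\sigma_n$.

By Theorem \ref{thm:pro}, the set of isomorphisms of lifts $\pi_n\iso\I\sigma_n$ is non-empty for each $n$.
It is finite, because $\I\sigma_n$ has a finite filtration by $R[G]$-submodules with graded pieces $\bp$, and $\Hom_{R[G]}(\pi_n,\bp)=\End_{k[G]}(\bp)=k$.
An inverse limit of non-empty finite sets is non-empty.
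So the isomorphisms can be chosen compatibly, and their limit is an isomorphism $M_{\bp}\iso\I M_{\bs}$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
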